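# Odd Decays Beyond the Anomaly: Exact One-Loop Amplitudes and Gauge Mediation Signatures with a QCD Axion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete one-loop amplitude for a Kaluza-Klein (KK) gauge boson to decay into a photon and the Goldstone mode of a bulk Peccei-Quinn symmetry. The brane-localized anomaly does not determine it. For massless fermions in flat space, the amplitude is 0.856 times the anomaly prediction at the first KK level and falls as $1/N$ at level $N$. In the original model of this decay, tree-level channels limit the photon branching ratio to 21% for a degenerate first level, in place of 77%. We construct a model that attains 77%, has a controlled deviation from the anomaly formula, and solves the strong CP problem. The QCD axion mass then sets a lower bound on the decay length.

## 1 Introduction

The rate of $\pi^0\to\gamma\gamma$ can be read off from an anomaly because the photons are massless and the pion is lighter than the states in the loop [1]. If one of the vectors is massive, operators that respect the Goldstone shift symmetry contribute at the same order, and the anomaly is no longer enough [2]. The distinction is important in five dimensions. There the anomalies sit on the branes [3], and the massive vectors are as heavy as the fermions that generate them.

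Csáki, Heinonen, Hubisz and Shirman (CHHS) [4] proposed a striking use of these anomalies. They added a bulk $U(1)_{\rm PQ}$ to universal extra dimensions (UED) [5] and found a light KK-odd scalar $\zeta_-$. The first KK mode of the hypercharge boson, which is the next-to-lightest KK-odd particle (NLKP), can then decay to $\gamma\zeta_-$ or $Z\zeta_-$. The resulting displaced photons and missing energy imitate gauge mediation. CHHS computed the width from the anomaly term alone and took it to be the total width.

Bunk and Hubisz carried the anomaly couplings over to warped space [6], and the distribution of anomalies between branes is still being studied [7]. Triangle diagrams have been combined with Chern-Simons terms for decays involving three vectors [8]. To our knowledge, neither the loop of the bulk fermion tower nor the competing decays have been computed for the process of [4].

We obtain three results.

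1. The one-loop amplitude is given, for any warp factor and bulk mass, by the absolutely convergent sum (7). In flat space we evaluate it in closed form.
2. In the CHHS model the anomaly-induced channel does not dominate the width at leading order.
3. A model with heavy bulk quarks has the full gauge mediation signature together with a QCD axion, and it relates the NLKP lifetime to the axion mass.

The new model uses the KSVZ mechanism [9], which has appeared in other five-dimensional settings [10]. Its signal is the analogue of bino decay to an axino [11]. A different UED route to photons and missing energy, through gravitons, was given in [12].

Section 2 defines the two models and Section 3 derives the amplitude. Section 4 treats the decays and the axion. Convergence proofs and integrals are in the appendices.

## 2 Basic Setup

The extra dimension is $0\le z\le L$, and we use units with $L=\pi$. KK parity is the reflection $z\to L-z$. In unitary gauge the hypercharge field is $g'[A_\mu(x)+\phi(z)V_\mu(x)+\dots]$, with $\phi=\sqrt2\cos Nz$ for the mode of mass $N$. We write $\alpha_1=g'^2/4\pi$ and $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$.

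The PQ gauge field obeys $B_\mu=0$ on both branes. It couples to a bulk scalar $S$ of unit charge with $\langle S\rangle=v/\sqrt2$:

$$
\mathcal L=\int dz\Big[\frac1L|D_MS|^2-V(S)-\frac{f^2L}{4}B_{MN}B^{MN}\Big].\tag{1}
$$

A Goldstone mode has $B_5=\beta'(z)\zeta(x)$, $\arg S=\beta(z)\zeta(x)$ and $B_\mu=0$. It does not mix with $B_\mu$ if $\beta''=\kappa^2\beta$, where $\kappa=v/(fL)$. It is canonically normalized if $f^2L[\beta\beta']_0^L=1$. There are two solutions [4]:

$$
\begin{aligned}
\beta_+&=\frac{\cosh\kappa(z-L/2)}{f_+\cosh(\kappa L/2)},& f_+^2&=2vf\tanh\frac{v}{2f},\\
\beta_-&=\frac{\sinh\kappa(z-L/2)}{f_-\sinh(\kappa L/2)},& f_-^2&=2vf\coth\frac{v}{2f}.
\end{aligned}\tag{2}
$$

The mode $\zeta_+$ is KK-even and $\zeta_-$ is KK-odd.

**Model I** is the CHHS model. Every left-handed Standard Model (SM) Weyl field has PQ charge $q=-1/2$, and two Higgs doublets of charge 1 play the role of $S$. Since $v_{\rm EW}\ll f$, we have $\kappa\to0$ and $f_-=2f$.

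**Model II** has a single Higgs doublet, and all SM fields are PQ neutral. The scalar $S$ is an SM singlet. We add two bulk color triplets $\Psi_{1,2}$ that are weak singlets of hypercharge $Y$, with PQ charges $\pm\frac12$. Their boundary conditions give a left-handed and a right-handed zero mode, respectively. The coupling $-yS\bar\Psi_1\Psi_2+{\rm h.c.}$ gives them a mass $M=yv/\sqrt2$, and we require $M>1/2$. We take no tree-level kinetic mixing between $B_M$ and hypercharge. An uncolored version of this pair was used in [4] as a toy model for the anomalous Jacobian.

In both models we assume, as in [4], that the $N=1$ hypercharge boson is the lightest KK-odd state of the SM towers. We call its mass $m_V$. Corrections of order $v_{\rm EW}^2/m_V^2$ and $m_\zeta^2/m_V^2$ to each partial width are neglected.

## 3 The One-Loop Amplitude

### 3.1 What the anomaly fixes

For a fermion of hypercharge $Y$, define $C$ by

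$$
\mathcal L_{\rm eff}=\frac{g'^2Y^2}{8\pi^2}\,C\,\zeta\,V_{\mu\nu}\tilde F^{\mu\nu},\tag{3}
$$

where $F$ is the zero-mode field strength. For a left-handed zero mode, the localized anomaly [3] gives the value used in [4]:

$$
C_{\rm anom}=\frac q2\big[\beta(0)\phi(0)+\beta(L)\phi(L)\big].\tag{4}
$$

A simple argument shows why this is incomplete. The field redefinition that produces (4) also produces couplings of $\partial_\mu\zeta$ to fermion currents. Their loops generate $\partial_\mu\zeta\,V_\nu\tilde F^{\mu\nu}$. This operator is shift symmetric and respects the unbroken gauge symmetry, yet it equals the operator in (3) after integration by parts. Nothing suppresses it when the fermion masses are of order $m_V$. We therefore make no redefinition and compute the loop directly.

### 3.2 The sum over the fermion tower

In conformal coordinates, after rescaling the fermions, the mass terms are $-\bar\psi_R\mathcal D\psi_L+{\rm h.c.}$ For one bulk fermion, $\mathcal D=\partial_z+m(z)$, where $m(z)$ is the bulk mass times the warp factor. Choose real orthonormal modes with $\mathcal D\xi^L_n=m_n\xi^R_n$.

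Let $Q$ be the PQ charge. A Goldstone background replaces $\mathcal D$ by $e^{i\zeta Q\beta}\mathcal De^{-i\zeta Q\beta}$. The vertex is therefore $i\zeta\bar\psi_Rb\,\psi_L+{\rm h.c.}$, with

$$
b=\mathcal DQ\beta-Q\beta\mathcal D .\tag{5}
$$

Define $b_{nn'}=\langle\xi^R_n|b|\xi^L_{n'}\rangle$ and $\phi^{L,R}_{nn'}=\langle\xi^{L,R}_n|\phi|\xi^{L,R}_{n'}\rangle$. Setting $g'Y=1$, the vertices are

$$
U^\zeta_{n'n}=i\zeta(b_{n'n}P_L-b_{nn'}P_R),\qquad U^V_{nn'}=\gamma^\mu V_\mu(\phi^L_{nn'}P_L+\phi^R_{nn'}P_R).
$$

The zero mode $A_\mu$ couples diagonally, so it can be kept in the propagators:

$$
G_n=(\gamma\cdot\Pi+m_n)\Delta_n,\qquad \Delta_n=\big(\Pi^2+\tfrac12\sigma^{\alpha\beta}F_{\alpha\beta}-m_n^2\big)^{-1},\qquad \Pi=i\partial+A.
$$

The effective action is $iS_{\rm eff}=-\sum{\rm Tr}[U^\zeta_{n'n}G_nU^V_{nn'}G_{n'}]$. The $\zeta$ vertex flips chirality, so exactly one mass insertion is needed. Its two placements are related by charge conjugation and $n\leftrightarrow n'$. At first order in $A$ their parity-even parts cancel and their $\gamma_5$ parts add:

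$$
S_{\rm eff}=\sum_{n,n'}w_{nn'}{\rm Tr}\big[\gamma_5\,\zeta\,\Delta_n\,\gamma\!\cdot\!V\,\gamma\!\cdot\!\Pi\,\Delta_{n'}\big],\qquad
w_{nn'}=m_n\big(b_{nn'}\phi^L_{nn'}+b_{n'n}\phi^R_{nn'}\big).\tag{6}
$$

Only a $\sigma\cdot F$ insertion supplies four gamma matrices. With ${\rm tr}\,\gamma_5\gamma^\alpha\gamma^\beta\gamma^\mu\gamma^\nu=4i\epsilon^{\alpha\beta\mu\nu}$, the trace gives $4V_\mu\tilde F^{\mu\nu}\ell_\nu$, where $\ell$ is the momentum of line $n'$.

Let $p$, $r$ and $k$ be the momenta of $V$, $\zeta$ and the photon, with $k^2=0$ and $r$ incoming. Give line $n'$ the Feynman weight $x$, and let the photon divide the line to which it attaches in the ratio $t:(1-t)$. Both attachments then have the denominator

$$
D=x\,m_{n'}^2+(1-x)m_n^2-x(1-x)s_t-i0,\qquad s_t=tp^2+(1-t)r^2 .
$$

Their measures, $x\,dx\,dt$ and $(1-x)\,dx\,dt$, add up to $dx\,dt$. The shift of the loop momentum sends $\ell\to(1-x)r$, up to a multiple of $k$ that drops out against $\tilde F$. The remaining momentum integral is $-i/(16\pi^2D)$. Hence $\mathcal L_{\rm eff}=C\,\partial_\nu\zeta\,V_\mu\tilde F^{\mu\nu}/4\pi^2$, which is (3), with

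$$
\boxed{\,C=\sum_{n,n'}w_{nn'}I_{nn'},\qquad I_{nn'}=\int_0^1\!dt\int_0^1\!dx\,\frac{1-x}{D}\,}\tag{7}
$$

Each triangle is finite, and Appendix A shows that the sum converges absolutely.

**Local terms.** A given regularization could still differ from (7) by a local counterterm. Such a term is polynomial in $B_5$, $yS$ and $m(z)$, and has dimension at most five in the bulk or four on a brane. In our gauge the only parity-odd candidates are the bulk operators $B_5F\tilde F$ and ${\rm Im}(yS)F\tilde F$.

The first is the Chern-Simons term. It violates KK parity, which the sum (7) respects, so it is absent in both models. Without KK parity its coefficient is an independent parameter, to be added to (7). The second is fixed by the PQ Ward identity, which we check below.

### 3.3 Flat space

Consider the pair $\Psi_{1,2}$ with mass $M$ and general charges $q_{1,2}=q_V\pm q_A$. The case $M=0$, $q_2=0$ describes one SM fermion.

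Extend the Neumann components evenly and the Dirichlet components oddly to the circle $-\pi<z<\pi$, and add the two fields. Then $\mathcal D=\partial_z+M$. If $\mathcal R$ denotes the reflection $z\to-z$, the charge is $q_V+q_A\mathcal R$ on left-handed fields and $q_V-q_A\mathcal R$ on right-handed ones. Extend $\beta$ and $\phi$ evenly, with Fourier coefficients $\beta_j$ and $\phi_N$. Equation (5) gives

$$
b=q_V\beta'+q_A(\beta'+2M\beta)\mathcal R .
$$

The sum of $w$ over two mass eigenspaces with projectors $\mathsf P$ and $\mathsf P'$ is ${\rm tr}[\mathcal D^\dagger\mathsf P\,b\,\mathsf P'\phi+b\,\mathsf P\mathcal D^\dagger\phi\,\mathsf P']$. This is basis independent, so we may use the waves $e^{inz}$, for which $m_n^2=M^2+n^2$. With $j=n+n'$ and $N=n-n'$,

$$
w_{nn'}\to(M-in)(b_{nn'}+b_{n'n})\phi_N=2q_A(M-in)(2M+ij)\,\beta_j\phi_N .
$$

The charge $q_V$ has cancelled. The imaginary part cancels under $(n,n')\to(-n,-n')$, leaving

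$$
C=(q_1-q_2)\sum_{n,n'\in\mathbb Z}\beta_j\phi_N\,(2M^2+nj)\,I_{nn'} .\tag{8}
$$

Now symmetrize under $n\leftrightarrow n'$, $x\leftrightarrow1-x$, and define

$$
u=\frac j2,\qquad c=N\big(\tfrac12-x\big),\qquad E=\frac{N^2}4-x(1-x)s_t .
$$

The numerator becomes $M^2+u(u+c)$ and the denominator becomes $M^2+u^2+2uc+E$. Therefore

$$
C=(q_1-q_2)\!\!\sum_{j\equiv N\ ({\rm mod}\ 2)}\!\!\beta_j\phi_NK_{jN},\qquad
K_{jN}=1-\int_0^1\!dt\int_0^1\!dx\,\frac{uc+E}{M^2+u^2+2uc+E}.\tag{9}
$$

Since $\sum_{j\equiv N}\beta_j\phi_N=\frac12[\beta(0)\phi(0)+\beta(L)\phi(L)]$, the anomaly formula (4) amounts to replacing $K_{jN}$ by 1.

There are two checks. First, take $N=0$, $s_t=0$ and $M\ne0$. Then $K=1$ exactly, so $C$ vanishes whenever $\beta$ vanishes on the branes. This is the Ward identity, and it excludes the second counterterm. Second, $K\to1$ as $M\to\infty$. This reproduces the localized anomaly of [3], including its normalization, without using it as input.

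For the decay of an odd level $N$ into $\zeta_-$ we set $s_t=tN^2$. The ratio of the amplitude to its anomaly value is

$$
\mathcal F_N\equiv\frac{C}{C_{\rm anom}}=\sum_{j\ {\rm odd}}\rho_jK_{jN},\qquad
\rho_j=\frac{\beta_j}{\beta(0)}=\frac{2\kappa}{\pi}\,\frac{\coth(\pi\kappa/2)}{\kappa^2+j^2}.\tag{10}
$$

The weights $\rho_j$ are positive and sum to one.

### 3.4 Massless and massive fermions

**Massless fermions.** For $M=\kappa=0$ we have $\rho_j=4/(\pi^2j^2)$. Put $\eta=N/n$. The $t$ integral in (7) gives

$$
I_{n,n-N}=\frac1{N^2}\int_0^1\frac{dx}x\,\ln\frac{1-x(2\eta-\eta^2)}{(1-x\eta)^2}.
$$

Equation (8) then becomes

$$
\mathcal F_N=\frac{4}{\pi^2N^2}\sum_{n\ne0}T\Big(\frac Nn\Big),\qquad
T(\eta)=\frac{{\rm Re}\,[\,2{\rm Li}_2(\eta)-{\rm Li}_2(2\eta-\eta^2)\,]}{2-\eta}.\tag{11}
$$

For $N=1$ we have $T(1)=\pi^2/6$ and $T(-1)=0.0981$. The series $T(\eta)+T(-\eta)=\frac12\eta^2+\frac12\eta^4+0.281\eta^6+0.146\eta^8+\dots$ gives $0.369$ for the remaining terms. Appendix B derives the behavior at large $N$. The results are

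$$
\boxed{\,\mathcal F_1=0.856,\qquad \mathcal F_N=\frac{2(1-\ln2)}{N}+O\Big(\frac{\ln N}{N^3}\Big)\,}\tag{12}
$$

The anomaly formula thus overestimates the level-one rate by 36%, and the rates of high levels by a factor that grows as $2.7N^2$. A similar suppression at high momentum is known for axino couplings [13].

**Massive fermions.** Let $W=M^2+u^2+E$. Averaging (9) over $x\leftrightarrow1-x$ gives

$$
1-K_{jN}=\int dt\,dx\;\frac{EW-2u^2c^2}{(W-2|uc|)(W+2|uc|)} .\tag{13}
$$

On shell, $c^2\le E\le N^2/4$. It follows that $W-2|uc|\ge M^2$, so the denominator is at least $M^2W$. The numerator lies between $-c^2W$ and $EW$. The averages of $c^2$ and $E$ are $N^2/12$ and $N^2/6$. Because (10) is a convex combination, for every $\kappa$ and $M$,

$$
\boxed{\,1-\frac{N^2}{6M^2}\le\mathcal F_N\le1+\frac{N^2}{12M^2}\,}\tag{14}
$$

For $N=1$ the lower bound can be improved. Here $u^2\ge\frac14\ge E$, so $W\ge2E$. The integrand of (13) is then at most $E/W\le E/(M^2+\frac14+E)$. This is concave in $E$, so Jensen's inequality gives

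$$
\mathcal F_1\ge1-\frac{2}{12M^2+5}.\tag{15}
$$

In Model II, therefore, $\mathcal F_1>3/4$. For $M\ge2m_V$ the anomaly formula is accurate to 4% in the amplitude.

## 4 Phenomenology

Let $\mathcal A=\sum qY^2$, summed over left-handed Weyl zero modes. The coefficient of $\zeta_-V_{\mu\nu}\tilde F^{\mu\nu}$ has magnitude $\lambda=\alpha_1|\mathcal A|\mathcal F_1/(\sqrt2\pi f_-)$. The polarization-averaged squared amplitude is $\frac23\lambda^2m_V^4$, so

$$
\Gamma_2\equiv\Gamma_\gamma+\Gamma_Z=\frac{\alpha_1^2\mathcal A^2\mathcal F_1^2}{48\pi^3}\,\frac{m_V^3}{f_-^2},\qquad
\Gamma_\gamma:\Gamma_Z=c_w^2:s_w^2 .\tag{16}
$$

Setting $f_-=2f$ and $\mathcal F_1=1$ recovers the width in [4]. Below we use $\alpha_1=1/98$ and $c_w^2=0.77$.

### 4.1 Decays of the NLKP in Model I

When SM fields carry PQ charge, the NLKP has tree-level decays. Their widths are of order $\alpha_1$, while (16) is of order $\alpha_1^2$.

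**Fermion pairs.** The decay $V\to\psi\bar\psi\zeta_-$ proceeds through the level-one partner of $\psi$, the only mode to which $V$ connects the zero mode. Its couplings are $\phi^L_{01}=1$ and $|b_{10}|=2\sqrt2|q|m_V/(\pi^2f)$. Let $x_{1,2}=2E_{1,2}/m_V$ be the scaled fermion energies. The two diagrams have opposite signs, and for a degenerate first level

$$
\mathcal M=\frac{g'Y|b_{10}|}{m_V}\Big(\frac1{x_1}-\frac1{x_2}\Big)\,\bar u\,\gamma\!\cdot\!\epsilon\,P_Lv
$$

up to a phase. This vanishes for a soft $\zeta_-$, as it must. The squared current, summed over spins, is $m_V^2(x_1+x_2-1+x_1x_2)$. The measure is $m_V\,dx_1dx_2/(256\pi^3)$, and averaging over the polarization of $V$ gives a factor $\frac13$. Thus

$$
\Gamma_3=\frac{\alpha_1J}{24\pi^6}\,\frac{m_V^3}{f^2}\sum q^2Y^2,\qquad J=\frac{\pi^2}3-\frac52=0.790,\tag{17}
$$

with $J$ evaluated in Appendix C.

The SM has $\sum Y^2=10$, so the Cauchy-Schwarz inequality gives $\mathcal A^2\le10\sum q^2Y^2$. For any PQ charges of the SM fermions, it follows that

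$$
\frac{\Gamma_3}{\Gamma_2}\ge\frac{4J}{5\pi^3\alpha_1\mathcal F_1^2}=2.7,\qquad {\rm Br}(V\to\gamma\zeta_-)\le0.21 .\tag{18}
$$

The CHHS charges saturate the first inequality. At most about 4% of NLKP pairs then give two photons, in place of $c_w^4=59\%$.

**Higgs bosons.** For this channel it is convenient to rotate $\zeta_-$ into $B_\mu=-\beta_-\partial_\mu\zeta_-$. The Higgs kinetic terms then contain $g'\phi V^\mu B_\mu(|H_u|^2-|H_d|^2)$. The average of $\phi\beta_-$ over the interval is $-2\sqrt2/(\pi^2f)$. Mixing with KK scalars does not contribute on shell.

We sum over the two CP-even Higgs bosons, taken to be light compared with $m_V$. The sum involves only $v_u^2+v_d^2=v_{\rm EW}^2$. The polarization average of $|r\cdot\epsilon|^2$ is $m_V^2/12$, and with $\mathcal A=-5$ we find

$$
\Gamma_H=\frac{\alpha_1v_{\rm EW}^2m_V}{6\pi^4f^2},\qquad \frac{\Gamma_H}{\Gamma_2}=3.3\Big(\frac{1\ {\rm TeV}}{m_V}\Big)^2 .\tag{19}
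$$

At the CHHS reference mass of 1 TeV, this lowers the bound on the photon branching ratio to 0.11. Any further channel lowers it more.

**Mass splittings.** The bound (18) refers to the tree-level spectrum, and $J$ is sensitive to the splitting $\delta=m_1^2/m_V^2-1$ of the level-one fermion. As an estimate we keep $\delta$ in the propagators only. We take $\delta=0.02$, $0.06$ and $0.35$ for singlet leptons, doublet leptons and quarks, values typical of minimal UED [14].

Appendix C gives $J=0.53$, $0.33$ and $0.05$, so that $\Gamma_3/\Gamma_2\approx0.8$. The photon branching ratio is then at most about 0.4, or about 0.15 at 1 TeV once (19) is included.

### 4.2 Decays of the NLKP in Model II

The tree-level channels are absent in Model II. The SM fields are neutral, and $V\to\Psi\bar\Psi\zeta_-$ is closed because $2M>m_V$.

The heavy quark action is also invariant under a charge conjugation that exchanges $\Psi_1$ with the conjugate of $\Psi_2$. This operation conjugates the SM gauge fields and leaves $B_M$ and $S$ fixed. At one loop it forbids kinetic mixing between $B_M$ and hypercharge, as well as the decays $V\to\zeta_-gg$ and $V\to\zeta_-\zeta_+$.

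Every other channel enters the width at third or higher order in the SM fine-structure constants, or at higher order in $1/f_\pm$. At leading order, (16) with $\mathcal A=3Y^2$ is therefore the total width, and

$$
{\rm Br}(V\to\gamma\zeta_-)=c_w^2,\qquad {\rm Br}(V\to Z\zeta_-)=s_w^2 .\tag{20}
$$

This holds for all $\kappa$ and all $M>m_V/2$, and it does not depend on the splittings within the first level. These are the branching ratios of a heavy bino in gauge mediation.

### 4.3 The QCD axion and the decay length

In Model I, $\zeta_+$ has a weak-scale decay constant and must be lifted by explicit PQ breaking. In Model II the value of $v$ is free, and no such breaking is needed. Equation (9) with $N=0$, applied to color, gives

$$
\mathcal L=\frac{g_s^2}{32\pi^2}\,\frac{\zeta_+}{f_+}\,G^a_{\mu\nu}\tilde G^{a\mu\nu}.\tag{21}
$$

Thus $\zeta_+$ is a KSVZ axion with $f_a=f_+$. A large $v$ requires a small Yukawa coupling $y$, just as a large $f$ requires a small PQ gauge coupling.

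The anomalous variation under a shift of $\zeta_-$ is the difference between the instanton numbers on the two branes. It vanishes for every smooth configuration, so $\zeta_-$ remains massless.

For $Y=2/3$ the heavy quarks can decay through small, equal Yukawa couplings of $\Psi_2$ to the SM quark doublet on the two branes. These couplings preserve the constant PQ rotation combined with $\Psi$ number, so they do not spoil the axion. Their effects on the mass of $\zeta_-$ and on (20) vanish as the couplings go to zero.

Equation (2) now gives

$$
f_-=f_a\coth\frac v{2f}>f_a .\tag{22}
$$

Using $m_a=5.7\ {\rm meV}\,(10^9\ {\rm GeV}/f_a)$ [15] and $Y=2/3$, we obtain

$$
c\tau=\frac{20\ {\rm cm}}{\mathcal F_1^2}\,\coth^2\!\Big(\frac v{2f}\Big)\Big(\frac{2\ {\rm TeV}}{m_V}\Big)^3\Big(\frac{5.7\ {\rm meV}}{m_a}\Big)^2 .\tag{23}
$$

Neutron star cooling requires $m_a\lesssim16$ meV for a KSVZ axion [16]. KK parity forbids the emission of a single $\zeta_-$ from ordinary matter, so this limit applies here. For $M\ge m_V$, the bound (14) then implies

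$$
c\tau\gtrsim2\ {\rm cm}\,\Big(\frac{2\ {\rm TeV}}{m_V}\Big)^3 .\tag{24}
$$

In [4] the decay length was a free parameter. Here stellar cooling forces it to be macroscopic. Conversely, measuring $m_V$ and $c\tau$ would give a lower bound on $m_a$, and would determine $m_a$ if $v\gg f$ and $M\gg m_V$.

## 5 Conclusions

The decay of a KK gauge boson into a photon and a Goldstone boson is governed by the sum (7), of which the localized anomaly is the heavy-fermion limit. With PQ-charged SM fermions the anomaly formula fails increasingly at high KK level, and tree-level decays take most of the width. With heavy PQ-charged quarks its error is bounded by (14), and the gauge mediation branching ratios hold at leading order. The same quarks give a QCD axion whose mass bounds the NLKP lifetime from below.

In Model II the nearly massless $\zeta_-$ is not cold dark matter, and the axion is the candidate in its place. We have not computed relic abundances or recast LHC searches, so the masses used above are reference values only.

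## Appendix

### A Convergence of the mode sum

Let $m(z)$ be piecewise $C^1$, let $\beta$ and $\phi$ be $C^2$, and let $0\le r^2\le p^2$.

If $\max(m_n^2,m_{n'}^2)\ge2p^2$, then $D\ge\frac12[xm_{n'}^2+(1-x)m_n^2]$. The bracket is at least $(1-x)m_n^2$, and also at least $2\sqrt{x(1-x)}\,m_nm_{n'}$. Hence

$$
m_n|I_{nn'}|\le\frac{2}{\max(m_n,m_{n'})}.\tag{25}
$$

In flat space, $|w_{nn'}|\le2|q_A|\,m_n(2M+|j|)\,|\beta_j\phi_N|$, with $|j|\le m_n+m_{n'}$. The tail of the sum is therefore bounded by a constant times $\sum|\beta_j|\sum|\phi_N|$, which is finite.

For general $m(z)$, write $\xi_n^L=\varrho\cos\vartheta$ and $\xi_n^R=-\varrho\sin\vartheta$. The mode equations become

$$
\vartheta'=m_n+m(z)\sin2\vartheta,\qquad(\ln\varrho)'=-m(z)\cos2\vartheta,\qquad\vartheta(0)=0,\quad\vartheta(\pi)=n\pi.
$$

One integration by parts shows that $m_n=n+O(1/n)$ and that the modes differ from the flat ones by $O(1/n)$, uniformly in $z$. The unitary change of basis therefore differs from the identity by a Hilbert-Schmidt operator. Since $b=q\beta'$ and $\phi$ are bounded, the matrices $b$, $\phi^L$ and $\phi^R$ differ from their flat values by Hilbert-Schmidt matrices.

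It follows that $w_{nn'}/m_n$ equals its flat value plus finitely many terms $X_{nn'}Z_{nn'}$, with $X$ Hilbert-Schmidt and $Z$ bounded. The flat part is summable against the weight in (25), as above. For the rest, the Cauchy-Schwarz inequality gives

$$
\sum_{n,n'\ge0}\frac{|X_{nn'}Z_{nn'}|}{1+n+n'}\le\|X\|_{\rm HS}\,\|Z\|\,\Big(\sum_{n\ge0}\frac1{(1+n)^2}\Big)^{1/2}<\infty .
$$

This proves that (7) converges absolutely.

### B High KK levels

Set $M=\kappa=0$, $a=N\sqrt{x(1-x)(1-t)}$ and $\omega=-c+ia$. The integrand of $K_{jN}$ is then ${\rm Re}[u/(u-\omega)]$, and $\rho_j=1/(\pi u)^2$. Using $\sum_{u\in\mathbb Z+1/2}[u(u-\omega)]^{-1}=\pi\tan(\pi\omega)/\omega$, we get

$$
\mathcal F_N=\int_0^1\!dt\int_0^1\!dx\;{\rm Re}\,\frac{\tan\pi\omega}{\pi\omega}.\tag{26}
$$

First replace $\tan\pi\omega$ by $i$. With $2x=1+\sin\theta$ and $\tau=\sqrt{1-t}$, this gives

$$
\frac1{\pi N}\int_0^1dt\int_{-\pi/2}^{\pi/2}\frac{\tau\cos^2\theta\,d\theta}{\sin^2\theta+\tau^2\cos^2\theta}=\frac1N\int_0^1\frac{dt}{1+\tau}=\frac{2(1-\ln2)}N .
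$$

For the remainder, use $|\tan\pi\omega-i|\le2/(e^{2\pi a}-1)$. With $d=N^2/4-c^2$, the measure is $dt\,dx=2a\,da\,dc/(Nd)$ on $0<a<\sqrt d$. The remainder is thus at most

$$
\frac4{\pi N}\int\frac{a\,da\,dc}{d\,|\omega|\,(e^{2\pi a}-1)} .
$$

For $|c|<N/4$ we have $d\ge3N^2/16$, and the remaining integral is $O(\ln N)$. For $|c|>N/4$ we have $|\omega|>N/4$. There the $a$ integral is $O(\min(1,\sqrt d))$, and $\int dc\,\min(1,\sqrt d)/d=O(N^{-1}\ln N)$. Both regions contribute $O(N^{-3}\ln N)$, which proves (12).

### C The three-body integral

Let $P=x_1+x_2-1+x_1x_2$. On the region $x_i\le1$, $x_1+x_2\ge1$, define

$$
J(\delta)=\int dx_1dx_2\,P\Big(\frac1{x_1+\delta}-\frac1{x_2+\delta}\Big)^2 .
$$

The inner integrals are

$$
\begin{aligned}
\int P\,dx_2&=\tfrac12(3x_1^2-x_1^3),\\
\int\frac{P\,dx_2}{x_2+\delta}&=x_1(1+x_1)-\big[1+\delta-(1-\delta)x_1\big]\ln\frac{1+\delta}{1+\delta-x_1}.
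\end{aligned}
$$

At $\delta=0$ they give $J=2\cdot\frac54-2\big(\frac52-\frac{\pi^2}6\big)$, which is the value in (17). In general, with $\sigma=\delta/(1+2\delta)$,

$$
\begin{aligned}
J(\delta)={}&-\frac52+6\delta+\frac{\delta(3+\delta)}{1+\delta}-\delta(2+7\delta)\ln\frac{1+\delta}\delta\\
&+2(1+2\delta-\delta^2)\Big[\frac{\pi^2}6+\ln^2(1-\sigma)-2\ln\sigma\ln(1-\sigma)-2{\rm Li}_2(\sigma)\Big].
\end{aligned}
$$

## References

[1] S. L. Adler, Phys. Rev. 177, 2426 (1969); J. S. Bell and R. Jackiw, Nuovo Cim. A 60, 47 (1969).

[2] J. Quevillon and C. Smith, arXiv:1903.12559; Q. Bonnefoy, L. Di Luzio, C. Grojean, A. Paul and A. N. Rossia, arXiv:2011.10025.

[3] N. Arkani-Hamed, A. G. Cohen and H. Georgi, hep-th/0103135; C. A. Scrucca, M. Serone, L. Silvestrini and F. Zwirner, hep-th/0110073.

[4] C. Csáki, J. Heinonen, J. Hubisz and Y. Shirman, arXiv:0901.2933.

[5] T. Appelquist, H.-C. Cheng and B. A. Dobrescu, hep-ph/0012100.

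[6] D. Bunk and J. Hubisz, arXiv:1002.3160.

[7] J. Hubisz, H. Moradipasha and P. Singh, arXiv:2609.10459.

[8] C. T. Hill, hep-th/0601154; M. Perelstein and Y.-H. Qi, arXiv:1003.5725.

[9] J. E. Kim, Phys. Rev. Lett. 43, 103 (1979); M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B 166, 493 (1980).

[10] T. Flacke, B. Gripaios, J. March-Russell and D. Maybury, hep-ph/0611278; M. Fernández Navarro, arXiv:2607.08814. For the $B_5$ axion, see K. Choi, hep-ph/0308024.

[11] L. Covi, J. E. Kim and L. Roszkowski, hep-ph/9905212. For the use of decay lengths to measure $f_a$, see A. Brandenburg, L. Covi, K. Hamaguchi, L. Roszkowski and F. D. Steffen, hep-ph/0501287.

[12] C. Macesanu, C. D. McMullen and S. Nandi, hep-ph/0207269.

[13] K. J. Bae, K. Choi and S. H. Im, arXiv:1106.2452.

[14] H.-C. Cheng, K. T. Matchev and M. Schmaltz, hep-ph/0204342.

[15] G. Grilli di Cortona, E. Hardy, J. Pardo Vega and G. Villadoro, arXiv:1511.02867.

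[16] M. Buschmann, C. Dessert, J. W. Foster, A. J. Long and B. R. Safdi, arXiv:2111.09892.
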